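\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hW}{\widehat{W}}
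\newcommand{\ue}{\underline{e}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[The dual optimizer with random endowment]{On the local martingale property of the dual optimizer with random endowment:\\ a counterexample and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the dual optimizer for utility maximization with a bounded random endowment. The main theorem of Gu, Lin and Yang \cite{GLY} asserts that, in a Brownian filtration, its regular part is the terminal value of a supermartingale deflator which is a local martingale. We show that this theorem is false as stated: it fails for logarithmic utility and a stock following a geometric Brownian motion. We then give a short proof of a corrected statement. The regular part is the terminal value of a local martingale deflator times a nonincreasing process, which moves only when the optimal wealth plus the subreplication price of the endowment is at zero. If this sum stays away from zero, the conclusion of \cite{GLY} holds.
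\end{abstract}

\maketitle

\section{Introduction}

\noindent An agent who maximizes the expected utility of terminal wealth in an incomplete market is usually studied through a dual problem. For utility functions on $(0,\infty)$, the dual solution need not be a martingale measure, and one would like to know how much of the martingale property survives.

We mention only the work that bears directly on this question. Without random endowment, Kramkov and Schachermayer \cite{KS99} find the dual optimizer among the supermartingale deflators. It is a local martingale in It\^o-process models, by Karatzas and \v{Z}itkovi\'c \cite{KZ03}, and for all continuous prices, by Larsen and \v{Z}itkovi\'c \cite{LZ07}; see also Kramkov and Weston \cite{KW16}. With a bounded endowment $e_T$, Cvitani\'c, Schachermayer and Wang \cite{CSW01,CSW17} obtain a finitely additive optimizer $\hQ$, whose regular part $\hQ^r$ determines the optimal wealth. Larsen, Soner and \v{Z}itkovi\'c \cite{LSZ16} show that the singular part can be nonzero even for a Black--Scholes stock.

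Gu, Lin and Yang \cite[Theorem 3.7]{GLY} state that, in a Brownian filtration, $d\hQ^r/d\bP$ is nevertheless always the terminal value of a local martingale deflator. Our aim was a simpler proof of that theorem. No proof of it at full strength can be given, because it is false. What we prove is the following:

\vspace{2mm}

{\it There is a Brownian model, satisfying all the hypotheses of \cite{GLY}, in which every supermartingale deflator ending at $d\hQ^r/d\bP$ has a downward jump at maturity with positive probability. In every Brownian model, the optimal dual process is a local martingale for as long as the surplus stays away from zero.}

\vspace{2mm}

Here the surplus is the optimal trading wealth plus the subreplication price of $e_T$. An agent who must end with positive wealth cannot let the surplus become negative. This is an implicit borrowing constraint, and when it binds the dual process may decrease. Without endowment it never binds.

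The counterexample is explicit. It rests on an idea from \cite{LSZ16}: shortly before maturity, a martingale measure can still push a nontraded factor to where the endowment is smallest. That paper exhibits a discontinuity of the value functions at maturity and the failure of countable additivity. We add a closed-form optimizer for which even the local martingale property fails.

The positive result follows from one uniform integrability estimate, Lemma \ref{ui}. It adapts the argument given for $e_T=0$ in \cite[Section 5.2]{GLY}, with the surplus in place of the wealth, and it needs no conditioning under finitely additive measures. The multiplicative decomposition of deflators is used as in \cite{LZ07}. Decreasing multipliers that act only on a binding constraint are familiar when a no-borrowing constraint is imposed explicitly; see He and Pag\`es \cite{HP93}, El Karoui and Jeanblanc-Picqu\'e \cite{EJ98} and, for incomplete markets, Mostovyi and S\^irbu \cite{MS20}. In our problem only terminal wealth is constrained, and the decreasing factor arises inside the deflator itself.

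Section 2 fixes the setting, and Section 3 states the assertion of \cite{GLY} and our two theorems. These are proved in Sections 4 and 5, which are independent of each other. The Appendix identifies the step of \cite{GLY} that fails. Statement numbers in \cite{GLY} refer to its arXiv version.

\section{Formulation of the problem}

\noindent The setting is that of \cite{CSW01,GLY}. The space $(\Omega,\cF,(\cF_t)_{0\le t\le T},\bP)$ satisfies the usual conditions, $T<\infty$, and $\cF_0$ is trivial. The bond is constant, and the $d$ stock prices form a strictly positive semimartingale $S$. A predictable $S$-integrable process $H$ is admissible if $H\cdot S$ is bounded below by a constant. Let $\cC$ be the set of bounded $\cF_T$-measurable random variables dominated by $(H\cdot S)_T$ for some admissible $H$. Let $\cM$ be the set of probabilities $\bQ\sim\bP$ under which every admissible $H\cdot S$ is a local martingale, and hence a supermartingale.

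The utility function $U:(0,\infty)\to\RR$ is strictly increasing, strictly concave and $C^1$, with $U'(0+)=\infty$, $U'(\infty)=0$ and $U(\infty)>0$. We set $U=-\infty$ on $(-\infty,0]$, and write $V$ for the conjugate of $U$ and $I=(U')^{-1}$. For an endowment $e_T\in L^\infty(\cF_T)$, the primal and dual problems are
\begin{align*}
u(x)&=\sup_{H\ \mathrm{admissible}}\bE\big[U\big(x+(H\cdot S)_T+e_T\big)\big],\\
v(y)&=\inf_{Q\in\cD}\Big\{\bE\Big[V\Big(y\frac{dQ^r}{d\bP}\Big)\Big]+y\langle Q,e_T\rangle\Big\}.
\end{align*}
Here
$$\cD=\{Q\in(L^\infty)^*_+:\ \langle Q,1\rangle=1\text{ and }\langle Q,g\rangle\le0\text{ for all }g\in\cC\},$$
and $Q=Q^r+Q^s$ is the decomposition into regular and singular parts. The singular part vanishes on sets of $\bP$-probability arbitrarily close to one \cite{YH52}.

\begin{assumption}\label{standing}
We have $\cM\ne\emptyset$, $\limsup_{z\to\infty}zU'(z)/U(z)<1$, and $|u(z)|<\infty$ for some $z>\|e_T\|_\infty$.
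\end{assumption}

\begin{assumption}\label{brownian}
The filtration is the augmented filtration of a Brownian motion.
\end{assumption}

These are the hypotheses of \cite[Theorem 3.7]{GLY}. Under them every local martingale is continuous. The same is true under each $\bQ\in\cM$, as one sees on multiplying by the density process. In particular, $S$ and all wealth processes are continuous.

\begin{theorem}[{\cite[Theorem 3.1 and Lemma 4.4]{CSW01}, \cite{CSW17}}]\label{csw}
Let Assumption \ref{standing} hold and put $x_0=\sup_{Q\in\cD}\langle Q,-e_T\rangle$. Then $u$ is finite on $(x_0,\infty)$ and equals $-\infty$ on $(-\infty,x_0)$. Let $x>x_0$, and let $\hat y$ be a supergradient of $u$ at $x$. The dual problem at $\hat y$ has a solution, and all its solutions $\hQ$ have the same regular density $h:=d\hQ^r/d\bP>0$. There is a wealth process $\hX=x+\widehat H\cdot S$, with $\widehat H$ admissible, such that $\hX_T+e_T=I(\hat yh)$ is the unique optimal terminal wealth. Moreover,
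\begin{equation}\label{budget}
\bE\big[h(\hX_T+e_T)\big]=x+\langle\hQ,e_T\rangle .
\end{equation}
\end{theorem}

In \cite{GLY} one takes $\hat y=u'(x)$. This derivative need not exist \cite{CSW17,LSZ20}, but it does exist in our counterexample.

We also use two standard facts about hedging. The first is the superreplication theorem \cite{Kra96,DS98}:
\begin{equation}\label{super}
g-\sup_{\bQ\in\cM}\bE^{\bQ}[g]\in\cC\quad\text{for all }g\in L^\infty.
\end{equation}
The second is that, for continuous $S$, the subreplication price
$$\ue_t:=\essinf_{\bQ\in\cM}\bE^{\bQ}[e_T\,|\,\cF_t]$$
has a c\`adl\`ag version which is a submartingale under every $\bQ\in\cM$; see \cite{EQ95} and \cite[Proposition 4.2]{Kra96}.

\section{The representation in \cite{GLY} revisited}

\noindent Let $\cX(1)$ be the set of nonnegative processes of the form $1+H\cdot S$. The set $\cY(1)$ of supermartingale deflators consists of the positive semimartingales $Y$ such that $Y_0=1$ and $XY$ is a supermartingale for all $X\in\cX(1)$. Fix $x>x_0$ and $\hat y$ as in Theorem \ref{csw}.

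The process studied in \cite{GLY} is built from the following approximation, which is their Proposition 3.1. We include a condensed form of their separation argument.

\begin{proposition}\label{approx}
Under Assumption \ref{standing}, for each dual optimizer $\hQ$ there are $\bQ^n\in\cM$ with
\begin{equation}\label{seq}
\frac{d\bQ^n}{d\bP}\to h\quad\text{a.s.}\qquad\text{and}\qquad\bE^{\bQ^n}[e_T]\to\langle\hQ,e_T\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\Omega_n$ with $\bP(\Omega_n^c)<2^{-n}$ and $\langle\hQ^s,\one_{\Omega_n}\rangle=0$. The point $(h\one_{\Omega_n},\langle\hQ,e_T\rangle)$ of $L^1\times\RR$ lies in the norm closure of the convex set
$$\Big\{\Big(\frac{d\bQ}{d\bP}\one_{\Omega_n},\,\bE^{\bQ}[e_T]\Big):\bQ\in\cM\Big\}.$$
Otherwise the Hahn--Banach theorem would give $g=f\one_{\Omega_n}+ae_T$, with $f\in L^\infty$ and $a\in\RR$, such that $\langle\hQ,g\rangle>\sup_{\bQ\in\cM}\bE^{\bQ}[g]$. This is impossible by \eqref{super}, since $\hQ\in\cD$. Take $\bQ^n$ whose image is within $2^{-n}$ of the point, and apply the Borel--Cantelli lemma.
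\end{proof}

Let $Y^n$ be the density process of $\bQ^n$. By \cite[Theorem 2.7]{CS16}, after passing to forward convex combinations, which preserves \eqref{seq}, there is a nonnegative optional strong supermartingale $\hY$ such that
\begin{equation}\label{lim}
Y^n_\tau\to\hY_\tau\quad\text{in probability, for every stopping time }\tau\le T .
\end{equation}
(An optional strong supermartingale is an optional process that satisfies the supermartingale inequality at all pairs of stopping times.)

\begin{definition}
An optimal dual process is an optional strong supermartingale $\hY$ satisfying \eqref{lim} for some dual optimizer $\hQ$ and some sequence in $\cM$ with property \eqref{seq}.
\end{definition}

Such a process has $\hY_0=1$ and $\hY_T=h$. Fatou's lemma, applied along a subsequence, gives
\begin{equation}\label{defl}
\bE[\hY_\tau X_\tau\,|\,\cF_\sigma]\le\hY_\sigma X_\sigma\quad\text{for }X\in\cX(1)\text{ and stopping times }\sigma\le\tau\le T.
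\end{equation}

Theorem 3.7 of \cite{GLY} asserts that, under Assumptions \ref{standing} and \ref{brownian},
\begin{enumerate}[(A)]
\item the optimal dual process $\hY$ is a local martingale;
\item $h$ is the terminal value of a local martingale belonging to $\cY(1)$.
\end{enumerate}
Both assertions can fail.

\begin{theorem}\label{counter}
There is a model satisfying Assumptions \ref{standing} and \ref{brownian}, with $U=\log$ and one stock following a geometric Brownian motion, and a point $x>x_0$ with $u'(x)=1$, such that:
\begin{enumerate}[$(i)$]
\item no optimal dual process is a local martingale;
\item no $Y\in\cY(1)$ with $Y_T=h$ is a local martingale.
\end{enumerate}
With a deterministic time-dependent volatility, the same happens in the filtration of a one-dimensional Brownian motion.
\end{theorem}

To state the correction, define the \emph{surplus}
$$R_t:=\hX_t+\ue_t,\qquad 0\le t\le T.$$
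Since $\cM\subset\cD$, we have $R_0\ge x-x_0>0$.

\begin{theorem}\label{correct}
Let Assumptions \ref{standing} and \ref{brownian} hold, and let $\hY$ be any optimal dual process.
\begin{enumerate}[$(i)$]
\item For $0<\eps<R_0$, the process $\hY$ stopped at $\inf\{t:R_t\le\eps\}\wedge T$ is a continuous martingale. If
\begin{equation}\label{cond}
\inf_{0\le t\le T}R_t>0\quad\text{a.s.},
\end{equation}
then $\hY$ is a continuous local martingale in $\cY(1)$, so that {\rm(A)} and {\rm(B)} hold.
\item Whether or not \eqref{cond} holds, $h=L_TD_T$, where $L\in\cY(1)$ is a strictly positive continuous local martingale and $D$ is a predictable nonincreasing c\`adl\`ag process with
$$D_0=1\qquad\text{and}\qquad\int_{(0,T]}R_{t-}\,dD_t=0 .$$
In particular, $h\le L_T$, with equality on $\{\inf_tR_t>0\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{cond} involves the primal optimizer, and we do not claim that it is necessary. It holds whenever there is a bounded wealth process $X'$ with $X'_T\le e_T$ and $\hX_T+X'_T>0$. Indeed, $R$ then dominates $\hX+X'$, which is a $\bQ$-supermartingale with strictly positive terminal value for $\bQ\in\cM$. This covers every endowment replicable by a bounded wealth process, in particular $e_T=0$.
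\end{remark}

\section{Proof of Theorem \ref{counter}}

\noindent We define the model, compute its optimizers, and show that the deflator is forced to jump. The last subsection treats the one-dimensional filtration.

\subsection{The model}
Let $T=2$, and let the filtration be generated by two independent Brownian motions $B$ and $\beta$. Take $U=\log$ and $S_t=\exp(B_t-t/2)$, so that $\bP\in\cM$. Put
$$G=\{B_1<0\},\qquad A=G\cap\{B_2<B_1\},\qquad\xi=\beta_2-\beta_1,$$
so that $\bP(G)=1/2$ and $\bP(A)=1/4$. Define
$$L_2=\one_{G^c}+\frac{1+\xi^2}{2}\,\one_G,\qquad\zeta=\Big(1-\frac12\one_A\Big)L_2 .$$
The endowment and the initial wealth are
\begin{equation}\label{data}
e_T=\frac1\zeta-\one_{A^c},\qquad x=\frac34 .
\end{equation}
The endowment is bounded because $\zeta\ge1/4$. Consider the continuous martingales
$$X_t=\bP(A^c\,|\,\cF_t),\qquad L_t=\bE[L_2\,|\,\cF_t].$$
We record three properties.
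\begin{enumerate}[(a)]
\item The events $A$ and $G$ depend on $B$ only. Hence $X$ and $\bP(G^c|\cF_\cdot)$ are, up to their initial values, stochastic integrals with respect to $B$, and so they are bounded wealth processes. We have $X_0=x$, and $X_t>0$ for every $t<2$.
\item The martingale $L$ equals $1$ on $[0,1]$ and $1+\frac12\one_G(\bE[\xi^2|\cF_\cdot]-1)$ on $[1,2]$. Thus $L-1$ is a stochastic integral with respect to $\beta$.
\item By Girsanov's theorem, a strictly positive martingale of the form $1+\int\theta\,d\beta$ is the density process of some $\bQ\in\cM$. The bounded process $X$ is then a $\bQ$-martingale. In particular, $LX$ is a $\bP$-martingale.
\end{enumerate}

\subsection{The optimizers}
The measures below follow $L$ until shortly before maturity. They then move the mass $\frac12L_2\one_A$, approximately, to the region where $\xi$ is large.

\begin{lemma}\label{measures}
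There are $\bQ^n\in\cM$ with $d\bQ^n/d\bP\to\zeta$ a.s.\ and $\bE^{\bQ^n}[e_T]\to1-x$.
\end{lemma}

\begin{proof}
For $n\ge1$ let $t_n=2-1/n$, and set
$$p_n=\frac12\bP(A\,|\,\cF_{t_n}),\qquad\gamma_n=\frac{\one_{\{\xi>n\}}}{\bP(\xi>n\,|\,\cF_{t_n})},\qquad\frac{d\bQ^n}{d\bP}=(1-p_n)L_2+p_nL_{t_n}\gamma_n .$$
This density is strictly positive. Since $\bE[\gamma_n|\cF_{t_n}]=1$, its martingale equals $L$ on $[0,t_n]$. On $[t_n,2]$ that martingale is a linear combination of $L$ and $\bP(\xi>n|\cF_\cdot)$ with $\cF_{t_n}$-measurable coefficients, and both processes are driven by $\beta$. So $\bQ^n\in\cM$ by (c).

Almost surely, $p_n\to\frac12\one_A$, and $\gamma_n=0$ for all large $n$. Hence $d\bQ^n/d\bP\to\zeta$. Next,
$$\bE^{\bQ^n}\Big[\frac1\zeta\Big]=\bE\Big[\frac{1-p_n}{1-\frac12\one_A}\Big]+\bE\Big[\frac{p_nL_{t_n}\gamma_n}{\zeta}\Big].$$
The first term tends to $1$ by bounded convergence. In the second term the integrand vanishes outside $G\cap\{\xi>n\}$, and on that set $1/\zeta\le4/(1+n^2)$. As $p_n\le1/2$ and $\bE[L_{t_n}\gamma_n]=1$, the second term is at most $2/(1+n^2)$. Finally, $\bE^{\bQ^n}[\one_{A^c}]=x$ by (c).
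\end{proof}

\begin{proposition}\label{optimal}
The model satisfies Assumption \ref{standing}. Moreover, $x>x_0$, $u'(x)=1$, $\hX_T=X_2$ and $h=\zeta$.
\end{proposition}

\begin{proof}
The number $c:=-\bE[\log\zeta]$ is finite. Let $z\in\RR$, and let $H$ be admissible with $W:=z+(H\cdot S)_2+e_T>0$ a.s. Fatou's lemma and Lemma \ref{measures} give
$$\bE[\zeta W]\le\liminf_n\bE^{\bQ^n}[W]\le z+1-x .$$
Since $\log W\le-\log\zeta+\zeta W-1$, it follows that $u(z)\le c+z-x$.

Now let $z>1/4$. The bounded wealth process $X+2(z-x)\bP(G^c|\cF_\cdot)$ starts at $z$. Together with the endowment it yields $1/\zeta+2(z-x)\one_{G^c}$, and $\zeta=1$ on $G^c$. Therefore
$$c+\tfrac12\log\big(1+2(z-x)\big)\le u(z)\le c+(z-x),\qquad z>\tfrac14 .$$
So $u$ is finite on $(1/4,\infty)$, Assumption \ref{standing} holds, and $x_0\le1/4<x$. The two bounds have the same value and the same derivative at $z=x$. Thus $u(x)=c$ and $u'(x)=1$, and $X_2+e_T=1/\zeta$ is the optimal terminal wealth. By Theorem \ref{csw}, this terminal wealth equals $I(h)=1/h$.
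\end{proof}

\subsection{The jump at maturity}\label{jump}
Let $Y$ be an optimal dual process, or any element of $\cY(1)$ with $Y_2=h$. In both cases $YX$ is a supermartingale, because $X/x\in\cX(1)$. It starts at $x$. Since $X_2=0$ on $A$ and $h=L_2$ off $A$, it ends at
$$hX_2=L_2X_2,$$
which has expectation $x$ by (c). Hence $YX$ is a martingale with the same terminal value as $LX$, and $Y_tX_t=L_tX_t$ a.s.\ for each $t$. As $X_t>0$ for $t<2$,
$$Y_t=L_t\quad\text{a.s., for each }t<2 .$$
Consequently $Y_{t_n}\to L_2$ a.s. But $Y_2=\frac12L_2<L_2$ on $A$, which has probability $1/4$. So $Y$ has no continuous modification, and therefore it is not a local martingale of the Brownian filtration. This proves $(i)$ and $(ii)$.

\subsection{A one-dimensional filtration}
Let the filtration be generated by a scalar Brownian motion $w$. Put $J=[0,1]\cup\bigcup_{n\ \mathrm{even}}[t_n,t_{n+1})$ and
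$$B=\int_0^\cdot\one_J\,dw,\qquad\beta=\int_0^\cdot\one_{J^c}\,dw,\qquad S=\cE(B),\qquad\xi=\frac{\beta_2-\beta_1}{\sqrt{\operatorname{Var}(\beta_2-\beta_1)}},$$
where $\cE$ denotes the stochastic exponential. Then $B$ and $\beta$ are independent, deterministically time-changed Brownian motions that together generate the filtration. For every $t<2$, both $B_2-B_t$ and $\beta_2-\beta_t$ have positive variance. Hence (a)--(c) remain true, and $\bP(\xi>n|\cF_{t_n})>0$. The three preceding subsections now apply without change. \hfill$\square$

\section{Proof of Theorem \ref{correct}}

\noindent Let $\bQ^n$, $Y^n$ and $\hY$ satisfy \eqref{seq} and \eqref{lim}. We first prove the uniform integrability estimate, and then deduce the two parts of the theorem.

\subsection{The surplus and uniform integrability}
For $\bQ\in\cM$ we have $\hX_t+\bE^{\bQ}[e_T|\cF_t]\ge\bE^{\bQ}[\hX_T+e_T|\cF_t]\ge0$, so $R\ge0$. Optional sampling for the $\bQ$-submartingale $\ue$ gives
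\begin{equation}\label{envelope}
0\le R_\tau\le\hX_\tau+\bE^{\bQ}[e_T\,|\,\cF_\tau]\quad\text{for all }\bQ\in\cM\text{ and all stopping times }\tau\le T .
\end{equation}
By the Doob--Meyer decomposition under $\bQ$, the process $\ue$ is the sum of a continuous martingale and a nondecreasing process. Since $\hX$ is continuous, \emph{$R$ has no negative jumps}.

\begin{lemma}\label{ui}
For every stopping time $\tau\le T$, the sequence $(Y^n_\tau R_\tau)_{n\ge1}$ is uniformly integrable.
\end{lemma}

\begin{proof}
The process $Z^n_t:=Y^n_t\big(\hX_t+\bE^{\bQ^n}[e_T|\cF_t]\big)$ is a nonnegative supermartingale. Put $Z:=h(\hX_T+e_T)$. By \eqref{seq} and \eqref{budget},
$$Z^n_T\to Z\quad\text{a.s.},\qquad\bE[Z^n_T]\le Z^n_0\to\bE[Z].$$
Fatou's lemma gives $\bE[Z^n_T]\to\bE[Z]$, and then Scheff\'e's lemma gives $Z^n_T\to Z$ in $L^1$. The variable $Z^n_\tau-\bE[Z^n_T|\cF_\tau]$ is nonnegative, with mean at most $Z^n_0-\bE[Z^n_T]\to0$. Hence $Z^n_\tau\to\bE[Z|\cF_\tau]$ in $L^1$. The claim follows, because $0\le Y^n_\tau R_\tau\le Z^n_\tau$ by \eqref{envelope}.
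\end{proof}

\subsection{Proof of part $(i)$}
For $s\in[0,T)$ and $\eps>0$, let
$$\tau^s_\eps:=\inf\{t\ge s:R_t\le\eps\}\wedge T .$$

\begin{lemma}\label{local}
Let $F=\{R_s>\eps\}$ and $\tau=\tau^s_\eps$. On $F$, the process $\hY$ coincides on $[s,\tau]$ with the continuous martingale $\bE[\one_F\hY_\tau|\cF_\cdot]$.
\end{lemma}

\begin{proof}
On $F$ we have $\tau>s$ and $R_\tau\ge R_{\tau-}\ge\eps$. By Lemma \ref{ui}, the sequence $\one_FY^n_\tau$ is uniformly integrable, so it converges to $\one_F\hY_\tau$ in $L^1$. For any stopping time $\nu$ with $s\le\nu\le\tau$, we may therefore pass to the limit in $\one_FY^n_\nu=\bE[\one_FY^n_\tau|\cF_\nu]$. This yields $\one_F\hY_\nu=\bE[\one_F\hY_\tau|\cF_\nu]$, and the optional section theorem finishes the proof.
\end{proof}

The first assertion of $(i)$ is the case $s=0$. Under \eqref{cond}, almost surely $\tau^0_{1/k}=T$ for all large $k$. So $\hY$ is a continuous local martingale, and it belongs to $\cY(1)$ by \eqref{defl}. \hfill$\square$

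\subsection{Proof of part $(ii)$}
We use the multiplicative decomposition \cite[Theorem II.8.21]{JS03}. A strictly positive c\`adl\`ag supermartingale $Y$ with $Y_0=1$ factors uniquely as $Y=LD$, where $L$ is a positive local martingale, $D$ is positive, predictable and of finite variation, and $L_0=D_0=1$. Here $L$ is continuous, so the predictable finite-variation part of $Y$ is $\int L\,dD$. In particular, $D$ is nonincreasing.

Let $Y$ be the right-continuous regularization of $\hY$: for $t<T$, $Y_t$ is the limit of $\hY_q$ as $q\downarrow t$ through the rationals, and $Y_T=h$. By $(i)$, $Y_0=1$. By \eqref{defl} and the continuity of wealth processes, $Y\in\cY(1)$. It is strictly positive because $h>0$. Write $Y=LD$ as above; then $h=L_TD_T$.

\emph{The process $L$ belongs to $\cY(1)$.} Write $L=\cE(N)$ and $S=S_0+M+\Lambda$, where $N$ and $M$ are continuous local martingales and $\Lambda$ is continuous and of finite variation. Put $K=\Lambda+[N,M]$. For $a\in\mathbb Z^d$, the process $\cE(a^\top S)$ lies in $\cX(1)$, so
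$$Y\,\cE(a^\top S)=\cE(N+a^\top M)\,\big(e^{a^\top K}D\big)$$
is a supermartingale. The right-hand side is its multiplicative decomposition, whence $e^{a^\top K}D\le1$. Since $D>0$ and $a$ is arbitrary, $K=0$. For $X=1+H\cdot S\in\cX(1)$, integration by parts now gives $d(LX)=X\,dL+LH^\top dM$. Thus $LX$ is a nonnegative local martingale, and hence a supermartingale.

\emph{The measure $dD$ is carried by $\{R_-=0\}$.} Fix $s$ and $\eps$, and let $F$ and $\tau$ be as in Lemma \ref{local}. On $F\cap\{\tau<T\}$ we have $\tau^s_{\eps/2}>\tau$, because $R_\tau\ge\eps$ and $R$ is right-continuous. Lemma \ref{local}, applied with $\eps/2$, therefore shows that $Y=\hY$ on $[s,\tau]$ on the set $F$. So $\one_F(Y_{\cdot\wedge\tau}-Y_{\cdot\wedge s})$ is a martingale, and its predictable finite-variation part vanishes. This means that $dD$ does not charge $(s,\tau^s_\eps]$; off $F$, that interval is empty.

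Almost surely this holds for all rational $s$ and $\eps$ at once. If $t\in(0,T]$ and $R_{t-}>0$, there are rationals $s<t$ and $\eps>0$ with $R>\eps$ on $[s,t)$, and then $t\in(s,\tau^s_\eps]$. Hence $\int_{(0,T]}R_{t-}\,dD_t=0$. \hfill$\square$

\section{Appendix}

\subsection{The step of \cite{GLY} that fails}
The proof in \cite{GLY} introduces a process $\hW$ such that $\hY\hW$ is the martingale ending at $h(\hX_T+e_T)$, and sets $e_t=\hW_t-\hX_t$. It chooses stopping times $\tau_k$ with $\hW_{\tau_k}\ge1/k$ and $\bP(\tau_k=T)\to1$. For $\tau=\tau_k$, it takes a weak-star cluster point $Q^\star$ of a sequence satisfying \eqref{seq} whose density processes obey $Y^n_\tau\to\hY_\tau$ a.s. Lemma 4.12 of \cite{GLY} then states that
\begin{equation}\label{false}
\langle Q^\star,e_\tau\rangle=\langle Q^\star,e_T\rangle .
\end{equation}

This identity is false in the model of Section 4. There $\hX=X$ and $h(\hX_T+e_T)=1$. So $\hW=1/\hY\le4$, and $\langle Q^\star,e_T\rangle=1-x$ by \eqref{budget}. The argument of Subsection \ref{jump}, with \eqref{defl} used at $\tau$, gives $\hY_\tau=L_\tau$ on $\{\tau<2\}$. Therefore, for large $k$,
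$$\bE[\hY_\tau]=1-\tfrac12\bE\big[L_2\one_{A\cap\{\tau=2\}}\big]<1 .$$
Fatou's lemma, applied to $Y^n_\tau(\hW_\tau-1/k)\ge0$, yields
$$\langle Q^\star,\hW_\tau\rangle\ge\frac1k+\bE\Big[\hY_\tau\Big(\hW_\tau-\frac1k\Big)\Big]=1+\frac{1-\bE[\hY_\tau]}{k}>1 .$$
Since $X$ is a bounded martingale under each element of $\cM$, we have $\langle Q^\star,X_\tau\rangle=x$. Hence $\langle Q^\star,e_\tau\rangle>1-x$, contrary to \eqref{false}.

The proof of that lemma starts from an $\cF_\tau$-measurable random variable $\eta$ with $\langle Q^\star,\eta\one_C\rangle=\langle Q^\star,e_T\one_C\rangle$ for all $C\in\cF_\tau$, and shows that $\eta=e_\tau$. It is the existence of $\eta$ that fails. Under a finitely additive measure, a conditional expectation need not be represented by a random variable.

\subsection{The case without endowment}
The result of \cite{LZ07} and its alternative proof in \cite[Section 5.2]{GLY} are not affected. If $e_T=0$ and $S$ is continuous, then $R=\hX$ is continuous and satisfies \eqref{cond}, whatever the filtration. The proof of Theorem \ref{correct}$(i)$ then applies with ``c\`adl\`ag'' in place of ``continuous'' martingales, and is essentially the argument given in \cite{GLY} for that case.

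\begin{thebibliography}{99}

\bibitem{CSW01} J. Cvitani\'c, W. Schachermayer and H. Wang. Utility maximization in incomplete markets with random endowment. \emph{Finance Stoch.} 5 (2001), 259--272.

\bibitem{CSW17} J. Cvitani\'c, W. Schachermayer and H. Wang. Erratum to: Utility maximization in incomplete markets with random endowment. \emph{Finance Stoch.} 21 (2017), 867--872.

\bibitem{CS16} C. Czichowsky and W. Schachermayer. Strong supermartingales and limits of nonnegative martingales. \emph{Ann. Probab.} 44 (2016), 171--205.

\bibitem{DS98} F. Delbaen and W. Schachermayer. The fundamental theorem of asset pricing for unbounded stochastic processes. \emph{Math. Ann.} 312 (1998), 215--250.

\bibitem{EJ98} N. El Karoui and M. Jeanblanc-Picqu\'e. Optimization of consumption with labor income. \emph{Finance Stoch.} 2 (1998), 409--440.

\bibitem{EQ95} N. El Karoui and M.-C. Quenez. Dynamic programming and pricing of contingent claims in an incomplete market. \emph{SIAM J. Control Optim.} 33 (1995), 29--66.

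\bibitem{GLY} L. Gu, Y. Lin and J. Yang. On the dual problem of utility maximization in incomplete markets. \emph{Stochastic Process. Appl.} 126 (2016), 1019--1035. arXiv:1510.08323.

\bibitem{HP93} H. He and H. F. Pag\`es. Labor income, borrowing constraints, and equilibrium asset prices. \emph{Econom. Theory} 3 (1993), 663--696.

\bibitem{JS03} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem{KZ03} I. Karatzas and G. \v{Z}itkovi\'c. Optimal consumption from investment and random endowment in incomplete semimartingale markets. \emph{Ann. Probab.} 31 (2003), 1821--1858.

\bibitem{Kra96} D. Kramkov. Optional decomposition of supermartingales and hedging contingent claims in incomplete security markets. \emph{Probab. Theory Related Fields} 105 (1996), 459--479.

\bibitem{KS99} D. Kramkov and W. Schachermayer. The asymptotic elasticity of utility functions and optimal investment in incomplete markets. \emph{Ann. Appl. Probab.} 9 (1999), 904--950.

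\bibitem{KW16} D. Kramkov and K. Weston. Muckenhoupt's $(A_p)$ condition and the existence of the optimal martingale measure. \emph{Stochastic Process. Appl.} 126 (2016). arXiv:1507.05865.

\bibitem{LSZ16} K. Larsen, H. M. Soner and G. \v{Z}itkovi\'c. Facelifting in utility maximization. \emph{Finance Stoch.} 20 (2016), 99--121. arXiv:1404.2227.

\bibitem{LSZ20} K. Larsen, H. M. Soner and G. \v{Z}itkovi\'c. Conditional Davis pricing. \emph{Finance Stoch.} 24 (2020). arXiv:1702.02087.

\bibitem{LZ07} K. Larsen and G. \v{Z}itkovi\'c. Stability of utility-maximization in incomplete markets. \emph{Stochastic Process. Appl.} 117 (2007), 1642--1662.

\bibitem{MS20} O. Mostovyi and M. S\^irbu. Optimal investment and consumption with labor income in incomplete markets. \emph{Ann. Appl. Probab.} 30 (2020). arXiv:1806.05901.

\bibitem{YH52} K. Yosida and E. Hewitt. Finitely additive measures. \emph{Trans. Amer. Math. Soc.} 72 (1952), 46--66.

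\end{thebibliography}

\end{document}
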